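\documentclass[aps,prl,twocolumn,floatfix,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\eb}{\bar\varepsilon}
\newcommand{\ADG}{\mathcal{A}_{\Delta\Gamma}}
\newcommand{\Smm}{\mathcal{S}_{\mu\mu}}

\begin{document}

\title{\boldmath A Sum Rule for CP Violation in $B$ Meson Mixing\\
from Supersymmetric Higgs Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study CP violation in $B$ meson mixing in the minimal flavor violating MSSM with dimension 5 operators in the superpotential and the K\"ahler potential. We derive a sum rule that relates the mixing phases from tree level Higgs exchange to the dimuon decay amplitudes of the CP-even $B_s$ state, which vanish in the Standard Model. It holds to all orders in Higgs mixing, in $\tan\beta$ and in the third generation Yukawa spurions. Up to a small remainder that we bound, it contains neither the heavy Higgs masses nor the flavor changing couplings. It implies an upper bound on the $B_d$ mixing phase that can be saturated and that quantifies the need for both types of operators. We find that the Higgs masses below 400~GeV obtained in earlier scans are not required by the flavor data, and we give an example with $\phi_d^{\rm NP}\simeq-0.10$, a standard $B_s$ phase and heavy Higgs bosons at 1~TeV. A phase of this size does require a shorter effective $B_s\to\mu^+\mu^-$ lifetime.
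\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The phases of the $B_d$ and $B_s$ mixing amplitudes are sensitive tests of CP violation beyond the Standard Model (SM). The $B_s$ phase is by now known to be close to its SM value, while the $B_d$ phase can still receive a New Physics (NP) contribution of $0.1-0.2$. It is therefore important to know which models can generate such a contribution and how else they can be tested.

In two Higgs doublet models with Minimal Flavor Violation (MFV)~\cite{DGIS}, neutral Higgs exchange affects $B_q$ mixing in two ways~\cite{BCGI,BIP}. One contribution is proportional to the light quark mass and matters mainly for $B_s$. The other is common to $B_d$ and $B_s$, and requires the Higgs potential to break a $U(1)$ symmetry. The general Higgs propagators and the role of this symmetry were worked out in~\cite{GJNT}.

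In the Minimal Supersymmetric Standard Model (MSSM) the first contribution is correlated with BR$(B_s\to\mu^+\mu^-)$~\cite{BCRS} and the second is very small~\cite{GJNT}. It grows if dimension 5 superpotential operators~\cite{DST} are added, but remains limited by $B_s\to\mu^+\mu^-$~\cite{ACGP}. Altmannshofer and Carena~\cite{AC} included also the dimension 5 K\"ahler potential operators~\cite{ADGT}. From benchmarks and scans they concluded that a non-standard $B_d$ phase needs both types of operators, $\tan\beta\sim5$, and Higgs masses below about 400~GeV.

In this work we replace the scans by an identity. At leading order in the decoupling limit, the expressions of~\cite{BIP,ACGP,AC} show that the common mixing contribution and the $B_s\to\mu^+\mu^-$ amplitude depend on the same ratio of coupling to squared mass. We show that for the CP violating part of the mixing amplitude this connection holds for an arbitrary Higgs spectrum, provided one uses the decay of the CP-even $B_s$ state. We then obtain the largest possible phase for operators of a given size. Correlations of the time dependent $B_s\to\mu^+\mu^-$ observables with $B_s$ mixing were studied for specific scalar models in~\cite{BFGK}. To our knowledge, the sum rule and the bounds below are new.

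%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\boldmath The $B$ Meson Mixing Phases}

We write the dispersive part of the $B_q$ mixing amplitude, $q=d,s$, as
\begin{equation}
M_{12}^q/(M_{12}^q)_{\rm SM}=1+h_q=C_q\,e^{i\phi_q^{\rm NP}} .
\end{equation}
The 2025 UTfit analysis~\cite{UTfit} leads to the $2\sigma$ ranges~\cite{MHYF}
\begin{equation}\label{eq:fit}
0.90<C_d<1.22\,,\quad -0.23<\phi_d^{\rm NP}<0.10\,.
\end{equation}
For $B_s$ we adopt the range $C_s=1.10\pm0.12$ used in~\cite{MY}. The phase $\phi_s^{\rm NP}$ vanishes within a few times $10^{-2}$~\cite{HFLAV}.

The sum rule will apply to the combination
\begin{align}\label{eq:Sigma}
\Sigma&=\im h_d-\rho\,\im h_s\nonumber\\
&=C_d\sin\phi_d^{\rm NP}-\rho\,C_s\sin\phi_s^{\rm NP} ,
\end{align}
where $\rho\simeq0.053$ is defined in~(\ref{eq:rho}). Given the data on $\phi_s^{\rm NP}$, $\Sigma$ is essentially the NP phase in $B_d$ mixing. Loop corrections that carry the SM phase do not contribute to it.

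%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\boldmath Observables in $B_s\to\mu^+\mu^-$}

The decay is described by a pseudoscalar amplitude $P$ and a scalar amplitude $S$, with $P=1$ and $S=0$ in the SM. The mass eigenstate rate asymmetry $\ADG$, the CP asymmetry $\Smm$ and the time integrated branching ratio in SM units $\bar R$ obey~\cite{DeBruyn,BFGK}
\begin{align}
R\,(\ADG+i\Smm)&=(P^2-S^2)\,e^{-i\phi_s^{\rm NP}} ,\label{eq:obs}\\
\bar R&=R\,\frac{1+y_s\ADG}{1+y_s}\,,
\end{align}
with $R=|P|^2+|S|^2$ and $y_s=\Delta\Gamma_s/2\Gamma_s\simeq0.063$. We define
\begin{align}\label{eq:Rplus}
R_+&=(\im P)^2+(\re S)^2\\
&=\frac R2\left(1-\ADG\cos\phi_s^{\rm NP}+\Smm\sin\phi_s^{\rm NP}\right).\nonumber
\end{align}
The second line follows from $2R_+=R-\re(P^2-S^2)$ and shows that $R_+$ is an observable. It vanishes in the SM and is unaffected by real corrections to the SM amplitude.

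For $\phi_s^{\rm NP}=0$, $R_+$ is the dimuon width of the light, CP-even $B_s$ eigenstate in units of the SM dimuon width of the heavy one. The effective lifetime is then
\begin{equation}\label{eq:tau}
\tau_{\mu\mu}=\tau_H-(\tau_H-\tau_L)\,\frac{\tau_L}{\tau_H}\,\frac{R_+}{\bar R}\,,
\end{equation}
with $\tau_H\simeq1.62$~ps and $\tau_L\simeq1.43$~ps~\cite{HFLAV}.

LHCb recently reported~\cite{LHCb}
\begin{align}
{\rm BR}(B_s\to\mu^+\mu^-)&=(3.25\pm0.29)\times10^{-9} ,\nonumber\\
\tau_{\mu\mu}&=(1.60\pm0.16)~{\rm ps}\,,
\end{align}
while CMS finds $\tau_{\mu\mu}=1.83^{+0.23}_{-0.20}$~ps~\cite{CMS}. With the SM value $(3.66\pm0.14)\times10^{-9}$~\cite{BBS} we have $\bar R=0.888\pm0.086$. This assumes $\ADG=1$ in the efficiencies and increases by about 9\% for $\ADG=-1$~\cite{LHCb}. Using $R_+\le R\le\bar R\,(1+y_s)/(1-y_s)$ we obtain at $2\sigma$
\begin{equation}\label{eq:Rlimit}
R_+\lesssim1.3\,.
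\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higgs Couplings and Masses Beyond the MSSM}

The framework is that of~\cite{AC}. Physics at a scale $M$ of several TeV generates
\begin{align}
\mathcal L&\supset\frac{\omega}{2M}\int d^2\theta\,(1+\alpha Z)(H_uH_d)^2+{\rm h.c.}\,,\label{eq:W}\\
\mathcal L&\supset\frac1M\int d^4\theta\,|1+Z|^2\big(k_uH_d^\dagger QU\nonumber\\
&\qquad+k_dH_u^\dagger QD+k_\ell H_u^\dagger LE\big)+{\rm h.c.}\,,\label{eq:K}
\end{align}
with the spurion $Z=m_S\theta^2$. At order $1/M$ the Higgs-fermion couplings are linear in the Higgs fields. We denote by $\varphi_{u,d}$ the two scalar doublets, written with equal hypercharge and real vevs, and use the Higgs basis
\begin{equation}
\Phi_1=c_\beta\varphi_d+s_\beta\varphi_u\,,\quad
\Phi_2=s_\beta\varphi_d-c_\beta\varphi_u\,.
\end{equation}
In unitary gauge $\Phi_1^0=v+\sigma$ and $\Phi_2^0=\chi$, with $\sigma$ real, $\chi$ complex and $v=174$~GeV.

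With MFV the down quark couplings read
\begin{equation}
-\mathcal L=\bar Q_L(\varphi_d+\mathcal E\varphi_u)Y_d\,d_R+{\rm h.c.}\,,
\end{equation}
where $\mathcal E$ is a series in $Y_uY_u^\dagger$ and $Y_dY_d^\dagger$ with complex coefficients of order $m_S/M$. We neglect the squared Yukawa couplings of the light quarks in $\mathcal E$. The two matrices are then proportional to projectors $\Pi_t=|t\rangle\langle t|$ and $\Pi_b=|b_0\rangle\langle b_0|$ in flavor space. Since $\Pi_t\Pi_b\Pi_t\propto\Pi_t$ and $\Pi_b\Pi_t\Pi_b\propto\Pi_b$, the whole series reduces to the five terms of~\cite{DGIS,AC},
\begin{equation}
\mathcal E=\eb_0+\eb_1\Pi_b+\eb_2\Pi_t+\eb_3\Pi_t\Pi_b+\eb_4\Pi_b\Pi_t\,.
\end{equation}
Each $\eb_i$ is a coefficient $\varepsilon_i$ of order one times $m_S/M$, with a factor $y_t^2$ for $\Pi_t$ and $y_b^2$ for $\Pi_b$.

The mass matrix is $v(c_\beta+s_\beta\mathcal E)Y_d$, and $\chi$ couples through $(s_\beta-c_\beta\mathcal E)Y_d$. In the mass basis $\sigma$ is therefore flavor diagonal, and
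\begin{align}
-\mathcal L&\supset\chi\,\mathcal N_{ij}\frac{m_j}{v}\,\bar d_L^id_R^j+{\rm h.c.}\,,\\
\mathcal N&=\frac{t_\beta-\mathcal E}{1+t_\beta\mathcal E}
=-\frac1{t_\beta}+\frac{t_\beta+1/t_\beta}{1+t_\beta\mathcal E}\,.\label{eq:N}
\end{align}
Define $\eb_6=\eb_0+\eb_1+\eb_4|\langle t|b_0\rangle|^2$, $\eb_5=\eb_6+\eb_2+\eb_3$ and
\begin{equation}
n_i=1+\eb_it_\beta\,,\qquad\zeta_i=(t_\beta-\eb_i)/n_i\,.
\end{equation}
Then $\mathcal E|b_0\rangle=[\eb_5\Pi_t+\eb_6(1-\Pi_t)]|b_0\rangle$. Up to terms of order $m_s^2/m_b^2$ the left-handed mass eigenstate is $|b\rangle\propto(1+t_\beta\mathcal E)|b_0\rangle$, so that $\mathcal N|b\rangle=[\zeta_5\Pi_t+\zeta_6(1-\Pi_t)]|b\rangle$. With $\xi_q=V_{tq}^*V_{tb}=\langle q|\Pi_t|b\rangle$ this gives
\begin{equation}\label{eq:X}
\mathcal N_{qb}=\xi_qX\,,\qquad X=\zeta_5-\zeta_6\,.
\end{equation}
Because $\mathcal E^\dagger$ leaves the plane spanned by $|t\rangle$ and $|b\rangle$ invariant, also $\mathcal N_{bq}=\xi_q^*\tilde X$, with the same $\tilde X$ for $q=d,s$. It was computed in~\cite{AC} at leading order in the CKM angles and for large $t_\beta$. By~(\ref{eq:N}), the full $t_\beta$ dependence only changes the prefactor $t_\beta^2$ into $1+t_\beta^2$:
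\begin{equation}\label{eq:Xt}
\tilde X=-\frac{1+t_\beta^2}{n_0n_5}\left[\eb_2+\eb_4-\frac{t_\beta}{n_6^*}(\eb_1+\eb_3)(\eb_2+\eb_3)^*\right].
\end{equation}
The muon couplings are
\begin{equation}\label{eq:mu}
-\mathcal L\supset\frac{m_\mu}{v}(\sigma+\zeta\chi)\bar\mu_L\mu_R+{\rm h.c.}\,,\quad
\zeta=\frac{t_\beta-\eb_\ell}{1+\eb_\ell t_\beta}\,.
\end{equation}

We make no assumption about the Higgs potential. After completing the square in $\sigma$, its most general quadratic part is
\begin{equation}\label{eq:V2}
V_2=m_\sigma^2\big[\sigma+\re(\eta\chi)\big]^2+m_\chi^2|\chi|^2+v^2\re(\lambda\chi^2)\,,
\end{equation}
with complex $\eta$ and $\lambda$. At a minimum $\delta\equiv|\lambda|v^2/m_\chi^2<1$. We define a heavy Higgs mass by
\begin{equation}
M_H^4=m_\chi^4-|\lambda|^2v^4=M_{H_1}^2M_{H_2}^2M_{H_3}^2/m_\sigma^2\,,
\end{equation}
where $M_{H_i}$ are the neutral mass eigenvalues. The coupling $\lambda$ breaks the $U(1)$ symmetry $\chi\to e^{i\gamma}\chi$~\cite{GJNT}. It vanishes in the tree level MSSM, while~(\ref{eq:W}) gives $\lambda^*\simeq-\alpha\omega\,m_S/M$. The full expression is in the Appendix.

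%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higgs Exchange in Mixing and Decay}

We work at tree level in Higgs exchange and neglect $m_B^2/M_{H_i}^2$ and $m_\mu^2/m_B^2$. With $O_R=\bar q_Lb_R$ and $O_L=\bar q_Rb_L$, the $b\to q$ interaction is
\begin{equation}\label{eq:bq}
-\mathcal L=\frac{m_b\xi_q}{v}\left(\chi XO_R+\chi^*X_q'O_L\right)+{\rm h.c.}\,,
\end{equation}
where $X_q'=(m_q/m_b)\tilde X^*$. The field equations of~(\ref{eq:V2}) and~(\ref{eq:bq}) give $\sigma=-\re(\eta\chi)$. The $b\to q$ parts of the induced fields are
\begin{align}\label{eq:chi}
\chi^*&=-\frac{m_b\xi_q}{vM_H^4}\left(m_\chi^2XO_R-\lambda v^2X_q'O_L\right),\nonumber\\
\chi&=-\frac{m_b\xi_q}{vM_H^4}\left(m_\chi^2X_q'O_L-\lambda^*v^2XO_R\right).
\end{align}
These are equivalent to the propagators of~\cite{GJNT}.

\subsection{\boldmath The $B_s\to\mu^+\mu^-$ Amplitudes}

By~(\ref{eq:mu}), the induced fields couple to $\bar\mu\mu$ through $\re[(\zeta-\eta)\chi]$ and to $\bar\mu i\gamma_5\mu$ through $\im(\zeta\chi)$. We insert~(\ref{eq:chi}), use $\langle0|O_L|\bar B_s\rangle=-\langle0|O_R|\bar B_s\rangle$ and normalize as in~\cite{BFGK}. Writing $X'=X_s'$ we find
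\begin{align}\label{eq:PS}
P&=1+\zeta^*a+\zeta b\,,\nonumber\\
S&=(\zeta-\eta)\,b-(\zeta-\eta)^*a\,,
\end{align}
where
\begin{align}
a&=\kappa\,(m_\chi^2X+\lambda v^2X')/M_H^4\,,\nonumber\\
b&=\kappa\,(m_\chi^2X'+\lambda^*v^2X)/M_H^4\,,\\
\kappa&=\frac{\pi m_{B_s}^2}{\alpha_2Y}\,\frac{m_b}{m_b+m_s}\simeq2.78\times10^3~{\rm GeV}^2 ,\nonumber
\end{align}
and $Y$ is the SM loop function. For $\lambda=\eta=X'=0$ this reduces to the amplitude of~\cite{AC}.

The amplitudes of the CP-even state depend on $a$ and $b$ only through
\begin{equation}\label{eq:y}
y=a-b^*=\frac{\kappa}{M_H^4}\left(m_\chi^2X_+-\lambda v^2X_+^*\right),
\end{equation}
with $X_+=X-X'^*$. Indeed, (\ref{eq:PS}) gives
\begin{equation}\label{eq:yPS}
\im P=\im(\zeta^*y)\,,\quad\re S=-\re[(\zeta-\eta)^*y]\,.
\end{equation}
It follows that $R_+=|(\zeta-\eta/2)^*y-\eta y^*/2|^2$, and by the triangle inequality
\begin{equation}\label{eq:z}
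R_+\ge z^2|y|^2\,,\qquad z=\big|\,|\zeta-\eta/2|-|\eta|/2\,\big|\,.
\end{equation}
Equality holds for a suitable phase of $y$. Note that $z\ge|\zeta|-|\eta|$.

\subsection{\boldmath $B_q$ - $\bar B_q$ Mixing}

Integrating out the Higgs fields with~(\ref{eq:chi}) gives
\begin{align}
\mathcal H_{\rm eff}=\frac{m_b^2\xi_q^2}{2M_H^4}\Big[&\lambda^*X^2O_R^2+\lambda X_q'^2O_L^2\nonumber\\
&-2\frac{m_\chi^2}{v^2}XX_q'\,O_RO_L\Big].
\end{align}
The SM coefficient of $(\bar q_L\gamma_\mu b_L)^2$ is $\alpha_2S_0\xi_q^2/(16\pi v^2)$. As $\langle O_L^2\rangle=\langle O_R^2\rangle$ by parity, the ratio to the SM amplitude is
\begin{align}\label{eq:h}
h_q&=-\frac{\kappa^2K_q}{M_H^4}\left(\lambda^*X^2+\lambda X_q'^2\right)+h_q^{LR},\nonumber\\
h_q^{LR}&=-\frac{2\kappa^2L_q}{M_H^4}\,\frac{m_\chi^2}{v^2}\,XX_q'\,.
\end{align}
The constants $K_q$ and $L_q$ contain ratios of hadronic matrix elements. In the Appendix we find $K_d\simeq17.7$, $K_s\simeq18.5$, $L_d\simeq46.5$ and $L_s\simeq44.1$, with uncertainties of about 10\%.

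\subsection{The Sum Rule}

Since $X_d'=(m_d/m_s)X'$, the terms $h_q^{LR}$ cancel in~(\ref{eq:Sigma}) if we choose
\begin{equation}\label{eq:rho}
\rho=\frac{m_dL_d}{m_sL_s}\simeq0.053\,.
\end{equation}
We are left with
\begin{equation}\label{eq:Sig1}
\Sigma=-\frac{\kappa^2}{M_H^4}\left[K\,\im(\lambda^*X^2)-K'\,\im(\lambda X'^2)\right],
\end{equation}
where $K=K_d-\rho K_s\simeq16.7$ and $K'=\rho K_s-(m_d/m_s)^2K_d\simeq0.9$.

To eliminate the couplings and masses we square~(\ref{eq:y}):
\begin{align}
\lambda^*y^2=\frac{\kappa^2}{M_H^8}\Big[&m_\chi^4\,\lambda^*X_+^2+|\lambda|^2v^4\,(\lambda^*X_+^2)^*\nonumber\\
&-2m_\chi^2v^2|\lambda X_+|^2\Big].
\end{align}
The last term is real. The imaginary parts of the first two combine into a factor $m_\chi^4-|\lambda|^2v^4=M_H^4$. Hence, without any expansion in $v^2/M_H^2$,
\begin{equation}\label{eq:identity}
\im(\lambda^*y^2)=\frac{\kappa^2}{M_H^4}\,\im(\lambda^*X_+^2)\,.
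\end{equation}
Comparing with~(\ref{eq:Sig1}) we arrive at the sum rule
\begin{equation}\label{eq:sumrule}
\boxed{\;\Sigma=-K\,\im(\lambda^*y^2)+\Sigma'\;}
\end{equation}
in which $y$ is fixed by the decay amplitudes through~(\ref{eq:yPS}). For $\eta=0$, for example, $y=(i\,\im P-\re S)/\zeta^*$.

The remainder is suppressed by the strange quark mass,
\begin{align}
\Sigma'=-\frac{\kappa^2}{M_H^4}\big[&2K\,\im(\lambda^*XX'^*)\nonumber\\
&+(K-K')\,\im(\lambda X'^2)\big].
\end{align}
As long as $|\tilde X|\le(m_b/m_s)|X|\simeq53\,|X|$, we have $|X'|\le|X|$ and thus
\begin{equation}\label{eq:rem}
|\Sigma'|\le\frac{3K\kappa^2|\lambda XX'|}{M_H^4}=\frac{3K}{2L_s}\,\delta\,|h_s^{LR}|\,.
\end{equation}
For $|\lambda|\le0.3$ and $|h_s^{LR}|\le0.2$ this is at most $0.009$ at $M_H=350$~GeV and $0.001$ at 1~TeV. From here on we keep $X'$ only in $h_q^{LR}$, where it is enhanced by $m_\chi^2/v^2$.

Combining~(\ref{eq:sumrule}) and~(\ref{eq:z}) we obtain
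\begin{equation}\label{eq:bound}
\boxed{\;|\Sigma|\le K\,\frac{|\lambda|}{z^2}\,R_+\;}
\end{equation}
This is saturated for suitable phases of $X$ and $\lambda$, which are independent parameters. Neither $M_H$ nor any of the couplings $\eb_0,\dots,\eb_4$ appears. The derivation uses only~(\ref{eq:mu}), (\ref{eq:V2}) and~(\ref{eq:bq}), so it also covers non-supersymmetric two Higgs doublet models with MFV.

Three conditions for a sizable phase can be read off: $\lambda$ must be sizable, the CP-even $B_s$ must decay to muons, and the muon coupling must be moderate. The last is a condition on $\zeta$ rather than on $\tan\beta$, as $\zeta\to1/\eb_\ell$ at large $\tan\beta$.

\subsection{\boldmath A Bound for Arbitrary $\tan\beta$}

The bound~(\ref{eq:bound}) is weak at small $\tan\beta$, but there $X$ cannot be large. To make this precise, let $|\eb_5|,|\eb_6|,|\eb_\ell|\le\varepsilon<1$ and $t_\beta\ge1$. Define
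\begin{equation}
\vartheta=\arctan\varepsilon\,,\quad T=\tan2\vartheta\,,\quad z_0=\tan(\beta-\vartheta)\,.
\end{equation}
The triangle inequality gives $|\zeta|\ge(t_\beta-\varepsilon)/(1+\varepsilon t_\beta)=z_0$.

Suppose that $Tz_0<1$, which is equivalent to $\varepsilon t_\beta<1$. The M\"obius map $\eb_i\mapsto\zeta_i$ then sends the disk $|\eb_i|\le\varepsilon$ to the disk that has the interval $[\tan(\beta-\vartheta),\tan(\beta+\vartheta)]$ as a diameter. By~(\ref{eq:X}), $|X|$ cannot exceed the length of this interval:
\begin{equation}\label{eq:Xmax}
|X|\le g(z_0)\,,\qquad g(z_0)=\frac{T(1+z_0^2)}{1-Tz_0}\,.
\end{equation}

Now set
\begin{equation}
u^2=\frac{|\Sigma|}{K|\lambda|}\,,\quad p=\frac{\kappa}{M_H^2}\,,\quad\tilde R=\frac{|\zeta|^2}{z^2}R_+\,.
\end{equation}
Here $\tilde R=R_+$ for $\eta=0$, and $\tilde R\le R_+/(1-|\eta/\zeta|)^2$ for $|\eta|<|\zeta|$. Eq.~(\ref{eq:Sig1}) implies $u\le p|X|$, and~(\ref{eq:bound}) implies $z_0\le\tilde R^{1/2}/u$. If $u>T\tilde R^{1/2}$, then $Tz_0<1$ and~(\ref{eq:Xmax}) applies. As $g$ is increasing we get $u\le p\,g(\tilde R^{1/2}/u)$, that is
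\begin{equation}\label{eq:ineq}
u-T\tilde R^{1/2}\le pT\,(1+\tilde R/u^2)\,.
\end{equation}
If $u\le T\tilde R^{1/2}$, this inequality holds trivially. Its left side increases with $u$ and its right side decreases. Therefore, for every $\tan\beta$,
\begin{equation}\label{eq:global}
|\Sigma|\le K|\lambda|\,u_*^2\,,
\end{equation}
where $u_*$ is the unique positive root of
\begin{equation}
u_*^3=T\,(\tilde R^{1/2}+p)\,u_*^2+pT\tilde R\,.
\end{equation}

The bound cannot be improved under the stated conditions. Take $\eta=0$, imaginary $\lambda$, $\eb_\ell=\eb_0=\eb_5=-\eb_6=\varepsilon$ and $\eb_1+\eb_3=0$, and choose $\tan\beta$ such that $z_0=\tilde R^{1/2}/u_*$. Then $\tilde X=0$ and $p|X|=u_*$, so that $|\Sigma|=K|\lambda|u_*^2$. The resulting $R_+$ equals the prescribed value times $(1+\delta^2)/(1-\delta^2)$, a correction of at most about 1\% for the parameters considered below.

For heavy Higgs bosons, $p\ll T^2\tilde R^{1/2}$, and small $\varepsilon$, the bound becomes
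\begin{equation}\label{eq:cubic}
|\Sigma|\lesssim4K\,|\lambda|\,\varepsilon^2\,\tilde R\,.
\end{equation}
The largest phase is thus of first order in the superpotential operator, of second order in the K\"ahler operators, and independent of $M_H$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Numerical Results}

All numbers in this section are direct evaluations of the formulas above.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcccc}
operators & $\varepsilon$ & $|\lambda|$ & $M_H=350$~GeV & $1$~TeV\\ \hline
only~(\ref{eq:W}) & 0.01 & 0.3 & 0.043 & 0.013\\
only~(\ref{eq:K}) & 0.1 & 0.01 & 0.015 & 0.010\\
both & 0.1 & 0.3 & 0.45 & 0.30
\end{tabular}
\end{ruledtabular}
\caption{Upper bound~(\ref{eq:global}) on $|\Sigma|$ from tree level Higgs exchange, for $\tilde R=1.3$ and any $\tan\beta$.}
\label{tab:bound}
\end{table}

Table~\ref{tab:bound} shows the bound~(\ref{eq:global}) at the limit~(\ref{eq:Rlimit}). The values $\varepsilon=0.1$ and $|\lambda|=0.3$ correspond to $m_S/M=0.1$ and $|\alpha\omega|\simeq3$, close to scenario II of~\cite{AC}. Where an operator is absent we insert $0.01$, a typical size of the MSSM loop effects. A phase of $0.1$ then requires both operators. This conclusion of~\cite{AC} therefore holds for all $\tan\beta$ and all CP phases.

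The bound also gives a prediction. Let $|\Sigma|\ge0.1$, $|\lambda|\le0.3$ and $\varepsilon\le0.1$. Solving~(\ref{eq:ineq}) for $\tilde R$ we find
\begin{equation}
\tilde R\gtrsim\begin{cases}0.2\,,&M_H\ge350~{\rm GeV},\\0.4\,,&M_H\ge1~{\rm TeV}.\end{cases}
\end{equation}
For $|\eta|\ll|\zeta|$, Eq.~(\ref{eq:tau}) then puts $\tau_{\mu\mu}$ below its SM value by at least $0.04$~ps and $0.08$~ps, respectively. The precision projected for LHCb Upgrade II is about $0.03$~ps~\cite{U2}.

We next consider two scenarios, working to leading order in $\delta$ and $\eta/\zeta$ and neglecting other NP in the decay. In this limit $S=1-P$.

In the first scenario all $\eb_i$ are real and the new phases reside in the superpotential. This is the case that produced a large $B_d$ phase in~\cite{AC}. Here $S$ is real, $R_+=S^2$ and, for $\phi_s^{\rm NP}\simeq0$, $\bar R=(1-S)^2+0.88\,S^2$. At $2\sigma$ the branching ratio leaves two intervals,
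\begin{equation}
-0.03<S<0.17\quad{\rm or}\quad0.9<S<1.15\,.
\end{equation}
For the benchmark values of~\cite{AC}, $|\im\lambda|\simeq0.15$ and $\zeta\simeq3.3$ at $\tan\beta=5$, the first interval gives $|\Sigma|<0.007$. The second has $\ADG<-0.96$. A large phase thus survives in this scenario only if nearly all $B_s\to\mu^+\mu^-$ decays come from the light eigenstate.

In the second scenario $\lambda$ and $\zeta$ are real and the phase resides in $X$. For $\phi_s^{\rm NP}\simeq0$, Eqs.~(\ref{eq:obs}) and~(\ref{eq:sumrule}) give
\begin{equation}\label{eq:real}
\Sigma=\frac{K\lambda}{2\zeta^2}\,R\,\Smm\,(1-R\,\ADG)\,.
\end{equation}
A non-standard $B_d$ phase then requires CP violation in $B_s\to\mu^+\mu^-$. Neither of the two scans in~\cite{AC} covers this case, and it contains solutions with heavy Higgs bosons. With $x=0.05+0.02\,i$ we choose
\begin{align}\label{eq:point}
&M_H=1~{\rm TeV},\quad t_\beta=10\,,\quad\lambda=-0.3\,,\quad\eta=0\,,\nonumber\\
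&\eb_\ell=0.1\,,\quad\eb_0=-0.13\,,\quad\eb_1=\eb_4=0.5\,x\,,\nonumber\\
&\eb_2=-0.57\,x\,,\quad\eb_3=-0.43\,x\,.
\end{align}
For $m_S=500$~GeV and $M=5$~TeV this corresponds to $\alpha\simeq1.8$, $\omega\simeq1.74$ and $|\mu|\simeq200$~GeV, with a light Higgs boson at 125~GeV (see the Appendix). With $y_t\simeq0.86$ and $y_b\simeq0.47$, all $|\varepsilon_i|$ are below 2.

We find $n_0=n_5=-0.3$, $n_6=0.2\,(1+i)$, $\zeta=4.95$ and
\begin{equation}
X=-58.9+25.3\,i\,,\quad\tilde X=-1.77-4.12\,i\,.
\end{equation}
Then $y\simeq-0.164+0.070\,i$ and $h_s^{LR}\simeq0.122\,i$, and~(\ref{eq:h}) gives $h_d\simeq0.116-0.116\,i$ and $h_s\simeq0.122-0.006\,i$. The observables are
\begin{align}
&\phi_d^{\rm NP}\simeq-0.10\,,\quad\phi_s^{\rm NP}\simeq-0.005\,,\nonumber\\
&C_d\simeq C_s\simeq1.12\,,\quad\bar R\simeq0.84\,,\quad\tau_{\mu\mu}\simeq1.47~{\rm ps}\,,\nonumber\\
&\ADG\simeq-0.67\,,\quad\Smm\simeq0.74\,.
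\end{align}
They lie within $2\sigma$ of the data quoted above. The largest deviation, $1.8\sigma$, is from the CMS lifetime. As a check, both~(\ref{eq:Sigma}) and~(\ref{eq:real}) give $\Sigma\simeq-0.115$.

The price of the heavy spectrum is a tuning. As $h_s^{LR}$ is enhanced by $M_H^2/v^2$, the terms in $\tilde X$ must be adjusted to a few percent, and a random scan will rarely find such points. The status of the other constraints at the point~(\ref{eq:point}) is as follows.

(i) Vacuum stability: the operator~(\ref{eq:W}) can produce a second minimum along the $D$-flat direction~\cite{BDH}. We show in the Appendix that the potential stays positive in that direction.

(ii) Electric dipole moments: the Higgs potential conserves CP, and $\eb_0$, $\eb_5$ and $\eb_\ell$ are real by choice. The flavor diagonal neutral Higgs couplings are therefore real up to terms of order $|V_{ts}|^2$. This suppresses the Barr-Zee and four-fermion contributions of~\cite{BIP} by about $10^{-3}$. We have not computed the residual effects.

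(iii) Other flavor observables: the $B\to\tau\nu$ amplitude changes by $|\zeta_6\zeta|m_B^2/M_H^2\simeq0.5\%$. The top quark decouples from $\Phi_2$ for a non-holomorphic coupling $\eb_t=\cot\beta=0.1$, which removes the leading charged Higgs contribution to $B\to X_s\gamma$. Superpartner loops depend on a spectrum that we leave unspecified.

(iv) Higgs loops: the box diagram with $\chi$ and $b_R$ (see also~\cite{GJNT}) contributes
\begin{equation}
|h_q^{\rm box}|\simeq\frac{m_b^4\,|X\zeta_5|^2}{8\pi\alpha_2S_0\,v^2M_H^2}\simeq0.003\,,
\end{equation}
for $m_b(1~{\rm TeV})\simeq2.4$~GeV. It is not part of the sum rule. At fixed $\Sigma$ one has $X\propto M_H^2$, and the coupling $m_b|X|/v$ reaches 2 at $M_H\simeq1.5$~TeV. Our tree level results should not be used beyond this mass.

(v) Higgs searches: for $\eta=0$ the light Higgs boson has SM couplings at tree level. The heavy neutral states have BR$(H\to\tau\tau)\lesssim0.4\%$. Their bottom coupling, $|\zeta_5|\simeq34$, makes searches in $b\bar b$ final states~\cite{CMSbb} the relevant ones. We have not recast these searches. The example shows that $B$ mixing and $B_s\to\mu^+\mu^-$ allow a heavy spectrum, and is not a global fit.

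%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

We analyzed tree level Higgs exchange in the MSSM with minimal flavor violating dimension 5 operators. Our main result is the sum rule~(\ref{eq:sumrule}), which ties the $B_d$ mixing phase to the dimuon decay of the CP-even $B_s$ state for an arbitrary neutral Higgs mass matrix. It implies the bound~(\ref{eq:bound}), which is free of heavy Higgs masses and quark couplings, and the bound~(\ref{eq:global}), which holds for all $\tan\beta$. Both can be saturated.

These results sharpen one conclusion of~\cite{AC} and revise another. Both types of operators are needed: with only one of them and typical MSSM loop corrections, the phase is at most about $0.04$ for $M_H\ge350$~GeV and about $0.01$ at 1~TeV. On the other hand, the flavor data do not require a light Higgs spectrum. The largest phase falls only by a third between 350~GeV and 1~TeV, and we gave a tuned example with $\phi_d^{\rm NP}\simeq-0.10$ at 1~TeV.

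The example also shows that the effect in $B_s$ mixing can cancel, so a standard $B_s$ phase does not exclude the mechanism. No such cancellation is possible in $R_+$. The effective $B_s\to\mu^+\mu^-$ lifetime therefore tests a Higgs induced $B_d$ phase over the whole perturbative mass range.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}

Here we collect the hadronic inputs and the parameters of the Higgs potential. The constants in~(\ref{eq:h}) are
\begin{equation}
\{K_q,L_q\}=\frac{8\pi v^2}{\alpha_2S_0\kappa^2}\,
\frac{m_b^2\,\{-\langle O_R^2\rangle,\langle O_RO_L\rangle\}}{\frac23\eta_B\hat B_qf_{B_q}^2m_{B_q}^2}\,,
\end{equation}
with the numerator taken at the Higgs scale $\mu_H$. We use $\alpha_2=0.0339$, $S_0=2.31$, $Y=0.94$~\cite{Bobeth}, $\eta_B=0.552$, $\bar m_b=m_b(m_b)=4.18$~GeV, $m_b/m_s=53$ and $m_d/m_s=0.050$. The first factor is then $1.25~{\rm GeV}^{-2}$.

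Ref.~\cite{HPQCD} gives $\hat B_d=1.222$, $\hat B_s=1.232$ and the matrix elements $o_n=\langle O_n\rangle/(f_{B_q}m_{B_q})^2$ at $\mu=m_b$,
\begin{equation}
(o_2,o_3,o_4)=\begin{cases}(-2.06,\ 0.400,\ 3.82)\,,&B_d\,,\\(-2.18,\ 0.436,\ 3.65)\,,&B_s\,.\end{cases}
\end{equation}
In their normalization $\langle O_2\rangle=4\langle O_R^2\rangle$ and $\langle O_4\rangle=4\langle O_RO_L\rangle$, and $O_3$ is the color rearranged partner of $O_2$. At leading order $m_b^2\,o_4$ does not run, and with five flavors~\cite{BMZ}
\begin{align}
(m_b^2o_2)(\mu_H)=\bar m_b^2\,r^{24/23}\big[&(0.983\,r_1+0.017\,r_2)\,o_2\nonumber\\
&-0.064\,(r_1-r_2)\,o_3\big],
\end{align}
where $r=\alpha_s(\mu_H)/\alpha_s(m_b)$, $r_1=r^{-0.632}$ and $r_2=r^{0.718}$. The values in the text correspond to $r=0.43$, or $\mu_H\simeq400$~GeV. Varying $\mu_H$ between $m_t$ and 1~TeV changes $K_q$ by $\pm5\%$.

The quartic potential of the neutral fields is~\cite{DST}
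\begin{align}
V_4={}&\frac{\lambda_Z}{2}\left(|\varphi_d|^2-|\varphi_u|^2\right)^2+\frac{\lambda_t}{2}|\varphi_u|^4
+\Big[\frac{\lambda_5}{2}(\varphi_u^\dagger\varphi_d)^2\nonumber\\
&+\lambda_7\left(|\varphi_u|^2+|\varphi_d|^2\right)\varphi_u^\dagger\varphi_d+{\rm h.c.}\Big].
\end{align}
Here $\lambda_Z=M_Z^2/2v^2=0.137$, $\lambda_t>0$ is the leading top-stop correction, $\lambda_5^*=-\alpha\omega\,m_S/M$ and $|\lambda_7|=|\mu\omega|/M$. In the Higgs basis, the coefficients of $\frac12|\Phi_1|^4$, $\frac12(\Phi_1^\dagger\Phi_2)^2$ and $|\Phi_1|^2\Phi_1^\dagger\Phi_2$ are
\begin{align}
Z_1={}&\lambda_Zc_{2\beta}^2+\lambda_ts_\beta^4+\tfrac12s_{2\beta}^2\re\lambda_5+2s_{2\beta}\re\lambda_7\,,\nonumber\\
Z_5={}&\lambda_Zs_{2\beta}^2+\lambda_ts_\beta^2c_\beta^2+\lambda_5s_\beta^4+\lambda_5^*c_\beta^4\,,\nonumber\\
Z_6={}&\lambda_Zs_{2\beta}c_{2\beta}-\lambda_ts_\beta^3c_\beta+s_\beta c_\beta(\lambda_5s_\beta^2-\lambda_5^*c_\beta^2)\nonumber\\
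&+\lambda_7s_\beta^2-\lambda_7^*c_\beta^2\,.
\end{align}
Expanding around the minimum gives~(\ref{eq:V2}) with
\begin{equation}
m_\sigma^2=2Z_1v^2,\quad\eta=\frac{Z_6}{Z_1}\,,\quad\lambda=Z_5-\frac{Z_6^2}{Z_1}\,.
\end{equation}
For $\lambda_5=\lambda_7=0$ one finds $\lambda=\lambda_Z\lambda_ts_\beta^2c_\beta^2/Z_1$, in agreement with~\cite{GJNT}. This is at most $\lambda_Z/t_\beta^2$, and so below $0.01$ for $t_\beta\ge4$. The point~(\ref{eq:point}) with $m_\sigma=125$~GeV is reproduced by $\lambda_5=-0.313$, $\lambda_7=0.069$ and $\lambda_t=0.107$.

Finally, consider the $D$-flat direction $|\varphi_u^0|=|\varphi_d^0|=\varphi$. Up to relative corrections of order $v^2/M_H^2$, the quadratic part of the potential is $M_H^2|\Phi_2|^2$. Including the sextic $F$-term from~(\ref{eq:W}),
\begin{align}
V\ge{}&M_H^2(1-s_{2\beta})\,\varphi^2-\left(|\lambda_5|+4|\lambda_7|\right)\varphi^4\nonumber\\
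&+2|\omega/M|^2\varphi^6 .
\end{align}
The right side is positive for all $\varphi>0$ if
\begin{equation}
|\alpha|m_S+4|\mu|<\sqrt{8(1-s_{2\beta})}\,M_H\,.
\end{equation}
At the point~(\ref{eq:point}) the two sides are $1.7$~TeV and $2.5$~TeV.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
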